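\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Wh}{\hat{W}}
\newcommand{\Wt}{\tilde{W}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathrm{B}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}

\begin{document}

\begin{center}
{\Large\bf A short proof of the amenability theorem\\[.5ex]
for cocycle bicrossed products}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Desmedt, Quaegebeur and Vaes showed that a cocycle bicrossed product of
locally compact quantum groups is amenable exactly when the dual of its first
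ingredient and its second ingredient are amenable. We give a short proof, for
arbitrary cocycles, by conjugating with two unitaries taken from the definition
of the bicrossed product. It needs no stabilization of cocycles, no fixed point
theorem for the dual action, no two-sided means and no operator module theory.
\end{abstract}

\section{Introduction}

The locally compact quantum groups of Kustermans and Vaes \cite{KV1,KV2} form a
self-dual class containing the locally compact groups, the Kac algebras and the
compact quantum groups. As for groups, and following the work of Enock and
Schwartz on Kac algebras \cite{ES}, such an object is called amenable when it
carries an invariant mean.

Many examples come from the bicrossed product construction of Majid
\cite{Majid} and Baaj and Skandalis \cite{BS}, whose general form, with
cocycles, is due to Vaes and Vainerman \cite{VV}. It turns a matched pair
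$(M_1,\de_1)$, $(M_2,\de_2)$ into an extension $(M,\de)$, in which the dual
$(\Mh_1,\deh_1)$ is the normal subgroup and $(M_2,\de_2)$ is the quotient.
Desmedt, Quaegebeur and Vaes \cite[Theorem~13]{DQV} proved that, as for an
extension of groups, $(M,\de)$ is amenable if and only if the subgroup and the
quotient are. The purpose of this paper is to simplify the proof.

Two steps of the original argument are expensive. The first is the passage from
$M$ to $\Mh_1$. In the presence of a cocycle there is no natural copy of
$\Mh_1$ in $M$ to which a mean could be restricted, so \cite{DQV} treats in
turn trivial, stabilizable and general cocycles. The second is the
identification of $M_2$ with the fixed point algebra of the dual action, on
which the converse depends. This is \cite[Theorem~1.11]{VV}, proved by
stabilizing once more and applying the theory of ordinary crossed products from
\cite{Vaes}. A later route is through Crann's theorem on arbitrary closed
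quantum subgroups \cite[Theorem~3.2]{Crann}. There the passage to the subgroup
uses the characterization of amenability by injectivity of operator modules and
an approximation theorem of Effros and Kishimoto. To obtain the result of
\cite{DQV} in this way, one must still identify the homogeneous space with
$M_2$.

We replace each of the two steps by a single conjugation. For the first, a
completely positive equivariant map $\Mh_1\to M$ is as good as an embedding,
and Lemma~\ref{phi} writes one down. For the second, it is enough that the
\emph{convolutions} of a fixed point lie in $M_2$, and Lemma~\ref{fixed} reads
this off from the formula defining the multiplicative unitary. No computation
in the proof involves the cocycle identities, and no result of \cite{DQV} or
\cite{Crann} is assumed.

Several ideas are borrowed. The division of the proof into three parts, the
averaging over the dual action and the statement of Lemma~\ref{comm} come from
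\cite{DQV}; see also \cite[Section~3]{VV} and \cite{Crann}. Conjugating by a
representation and then slicing is the usual way to transport a mean
\cite{Bekka,BT}. The map of Lemma~\ref{phi} is in essence what results from
composing all the reductions in \cite[Proposition~11]{DQV}; our point is that
its equivariance can be checked directly. Describing fixed points by a
commutation relation is standard for quantum homogeneous spaces, see
\cite[Section~3]{Crann}. Finally, the passage from an invariant state on
convolutions to an invariant mean is an argument of a known kind, compare
\cite{Runde,Zob}.

\section{Preliminaries}

We write $\ot$ for the von Neumann algebraic tensor product, $\io$ for the
identity map, and $\Sigma$ and $\sigma$ for the flips of Hilbert spaces and of
algebras. We use the leg-numbering notation.

A \emph{locally compact quantum group} $(M,\de)$ is a von Neumann algebra $M$
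with a coassociative normal unital $*$-homomorphism $\de:M\to M\ot M$ that
admits a left and a right invariant normal semifinite faithful weight. All the
facts in this section belong to the basic theory, for which we refer to
\cite[Sections~1 and~2]{KV2}.

Both $M$ and its dual $(\Mh,\deh)$ act on the GNS-space $H$ of the left
invariant weight. The multiplicative unitary $W\in M\ot\Mh$ satisfies
$\de(z)=W^*(1\ot z)W$. Its slices $(\io\ot\omega)(W)$ and $(\omega\ot\io)(W)$
are $\sigma$-weakly dense in $M$ and $\Mh$ respectively. The dual has
multiplicative unitary $\Wh=\Sigma W^*\Sigma$, and its own dual is $(M,\de)$.
The pentagonal equation can be written as
\begin{equation}\label{pent}
(\io\ot\de)(\Wh)=\Wh_{13}\Wh_{12}.
\end{equation}

Let $J$ and $\Jh$ be the modular conjugations of the left invariant weights of
$M$ and $\Mh$. The right regular representation
$V=(\Jh\ot\Jh)\Wh(\Jh\ot\Jh)$ satisfies $\de(z)=V(z\ot1)V^*$. Since
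$W^*=(\Jh\ot J)W(\Jh\ot J)$, we have $V=(u^*\ot1)\Wh^*(u\ot1)$ with $u=J\Jh$.
So, putting $\pi(z)=uzu^*$, we get
\begin{equation}\label{pi}
(\pi\ot\io)\de(z)=\Wh^*(\pi(z)\ot1)\Wh\qquad(z\in M).
\end{equation}
The same formula for the dual, with $\hat\pi(y)=u^*yu$, is
\begin{equation}\label{pihat}
(\hat\pi\ot\io)\deh(y)=W^*(\hat\pi(y)\ot1)W\qquad(y\in\Mh).
\end{equation}
We also recall that invariant elements are scalar: for $z\in M$,
\begin{equation}\label{erg}
\de(z)=z\ot1\quad\Longrightarrow\quad z\in\C1.
\end{equation}
Indeed, such a $z$ commutes with the first leg of $V$, which generates $\Mh'$,
and $M\cap\Mh=\C1$.

For $z\in M$ and $\omega,\mu\in M_*$ we use the convolutions
$z\cdot\omega=(\omega\ot\io)\de(z)$ and $\omega*\mu=(\omega\ot\mu)\de$. By
coassociativity, $(z\cdot\omega)\cdot\mu=z\cdot(\omega*\mu)$.

\section{Amenability}

\begin{defi}
A state $m$ on $M$ is a \emph{left invariant mean} if
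$m((\omega\ot\io)\de(z))=\omega(1)m(z)$ for all $z\in M$ and $\omega\in M_*$.
\emph{Right invariant means} are defined with $\io\ot\omega$ in place of
$\omega\ot\io$. The quantum group is \emph{amenable} if it has a left invariant
mean.
\end{defi}

The unitary antipode $R$ is a $*$-anti-automorphism of $M$ with
$\de R=\sigma(R\ot R)\de$. Hence $m\mapsto m\circ R$ exchanges left and right
invariant means, and either kind can be used to test amenability.

Means are usually not normal, but one can still slice with them. If $n$ is a
state on a von Neumann algebra $N$ and $Y\in L\ot N$, then
$(\io\ot n)(Y)\in L=(L_*)^*$ is the functional
$\omega\mapsto n((\omega\ot\io)(Y))$. The map $\io\ot n$ is unital and
positive, and it commutes with normal $*$-homomorphisms and normal slices
applied to $L$. The same holds for $n\ot\io$. Testing against normal product
functionals gives
\begin{align}
(\io\ot\io\ot m)(\io\ot\de)(Y)&=(\io\ot m)(Y)\ot1
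 &&(m\text{ left invariant},\ Y\in L\ot M),\label{lim}\\
(m\ot\io\ot\io)(\de\ot\io)(Y)&=1\ot(m\ot\io)(Y)
 &&(m\text{ right invariant},\ Y\in M\ot L).\label{rim}
\end{align}

\section{Bicrossed products}

We now recall the construction of \cite{VV}. Let $(M_1,\de_1)$ and
$(M_2,\de_2)$ be locally compact quantum groups, whose associated objects carry
the index $1$ or $2$. A \emph{cocycle matching} $(\tau,\cU,\cV)$ consists of a
faithful normal unital $*$-endomorphism $\tau$ of $M_1\ot M_2$ and unitaries
$\cU\in M_1\ot M_1\ot M_2$ and $\cV\in M_1\ot M_2\ot M_2$. These are subject to
the cocycle and compatibility identities of \cite[Section~2]{VV}, reproduced in
\cite[Definitions~4 and~6]{DQV}. The identities are what makes the construction
work, but we shall not need their form. Put
\[
\alpha(x)=\tau(1\ot x)\quad(x\in M_2),\qquad
\beta(x)=\tau(x\ot1)\quad(x\in M_1).
\]
Both maps take values in $\B(H)$, where $H=H_1\ot H_2$. From now on, $H$ counts
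as a single leg.

Let $\Wt=(W_1\ot1)\,\cU^*\in M_1\ot\B(H)$. The \emph{cocycle bicrossed product}
is the von Neumann algebra $M\subset\B(H)$ generated by $\alpha(M_2)$ and the
slices $(\omega\ot\io)(\Wt)$, $\omega\in M_{1*}$. In particular,
$\Wt\in M_1\ot M$. Its comultiplication is $\de(z)=W^*(1\ot z)W$, where
$W=\Sigma\Wh^*\Sigma$ and, by definition,
\begin{equation}\label{AB}
\begin{aligned}
\Wh=AB,\qquad A&=(\beta\ot\io)(\Wt)\in\beta(M_1)\ot M,\\
B&=(\io\ot\alpha)\bigl(\cV(1\ot\Wh_2)\bigr)\in\B(H)\ot\alpha(M_2).
\end{aligned}
\end{equation}
By \cite[Section~2]{VV}, $(M,\de)$ is a locally compact quantum group with
multiplicative unitary $W$, and
\begin{equation}\label{alpha}
\de\circ\alpha=(\alpha\ot\alpha)\circ\de_2.
\end{equation}

Like every cocycle crossed product, $M$ carries a dual action $\hat\alpha$,
given by conjugation with a regular representation of $\Mh_1$
\cite[Proposition~1.4]{VV}. We write it on the right, as
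$\theta=\sigma\hat\alpha$. Thus $\theta:M\to M\ot\Mh_1$ is a normal unital
$*$-homomorphism such that $(\theta\ot\io)\theta=(\io\ot\deh_1)\theta$ and
\begin{equation}\label{dual}
\theta(\alpha(x))=\alpha(x)\ot1\quad(x\in M_2),\qquad
(\io\ot\theta)(\Wt)=(W_1)_{13}\Wt_{12}.
\end{equation}
Nothing else about bicrossed products will be used.

\begin{nota}
We put $X=(\beta\ot\io)(W_1)\in\beta(M_1)\ot\Mh_1$.
\end{nota}

By (\ref{dual}), the map $\io\ot\theta$ sends $A$ to $X_{13}A_{12}$ and $B$ to
$B_{12}$. Therefore
\begin{equation}\label{eigen}
(\io\ot\theta)(\Wh)=X_{13}\Wh_{12}.
\end{equation}

\section{Amenability of the bicrossed product}

We keep the notation of the previous section and begin with three lemmas. The
first says that the dual action commutes with the comultiplication.

\begin{lemma}\label{comm}
We have $(\de\ot\io)\theta=(\io\ot\theta)\de$.
\end{lemma}

\begin{proof}
By (\ref{pent}) and (\ref{eigen}), both maps, applied to the second leg of
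$\Wh$, give $X_{14}\Wh_{13}\Wh_{12}$. That leg generates $M$.
\end{proof}

The second lemma, obtained by conjugating with $\Wt$, takes the place of
stabilization.

\begin{lemma}\label{phi}
Let $\omega$ be a normal state on $\B(H_1)$. The normal unital completely
positive map
\[
\Phi:\Mh_1\to M,\qquad
\Phi(y)=(\omega\ot\io)\bigl(\Wt^*(\hat\pi_1(y)\ot1)\Wt\bigr),
\]
satisfies $\theta\circ\Phi=(\Phi\ot\io)\circ\deh_1$.
\end{lemma}

\begin{proof}
Using (\ref{dual}) and then (\ref{pihat}), we get
\begin{align*}
\theta(\Phi(y))
&=(\omega\ot\io\ot\io)\bigl(\Wt_{12}^*\,(W_1)_{13}^*
  (\hat\pi_1(y)\ot1\ot1)(W_1)_{13}\,\Wt_{12}\bigr)\\
&=(\omega\ot\io\ot\io)\bigl(\Wt_{12}^*\,
  ((\hat\pi_1\ot\io)\deh_1(y))_{13}\,\Wt_{12}\bigr)
 =(\Phi\ot\io)\deh_1(y).\qedhere
\end{align*}
\end{proof}

The third, obtained by conjugating with $\Wh$, takes the place of the fixed
point theorem.

\begin{lemma}\label{fixed}
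If $z\in M$ and $\theta(z)=z\ot1$, then $z\cdot\omega\in\alpha(M_2)$ for all
$\omega\in M_*$.
\end{lemma}

\begin{proof}
Put $x=\pi(z)$. Lemma~\ref{comm} gives $(\io\ot\theta)\de(z)=\de(z)\ot1$. After
applying $\pi$ to the first leg, this reads, by (\ref{pi}) and (\ref{eigen}),
\[
\Wh_{12}^*X_{13}^*(x\ot1\ot1)X_{13}\Wh_{12}
=\Wh_{12}^*(x\ot1\ot1)\Wh_{12}.
\]
So $x$ commutes with the first leg of $X$, which generates $\beta(M_1)$. Hence
$x\ot1$ commutes with $A$, and
\[
(\pi\ot\io)\de(z)=B^*A^*(x\ot1)AB=B^*(x\ot1)B\in\B(H)\ot\alpha(M_2).
\]
Since $\pi$ is conjugation by a unitary, $\de(z)\in\B(H)\ot\alpha(M_2)$.
\end{proof}

\begin{theorem}\label{main}
For any cocycle matching $(\tau,\cU,\cV)$ of $(M_1,\de_1)$ and $(M_2,\de_2)$,
the cocycle bicrossed product $(M,\de)$ is amenable if and only if both
$(\Mh_1,\deh_1)$ and $(M_2,\de_2)$ are amenable.
\end{theorem}

\begin{proof}
We establish three implications.

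1) \emph{Amenability passes from $(M,\de)$ to $(\Mh_1,\deh_1)$.}\\
Let $m$ be a right invariant mean on $M$, and apply $m\ot\io\ot\io$ to
Lemma~\ref{comm}. By (\ref{rim}), for all $z\in M$,
\[
1\ot(m\ot\io)\theta(z)=\theta\bigl((m\ot\io)\de(z)\bigr)=m(z)\,1\ot1.
\]
Taking $z=\Phi(y)$ and using Lemma~\ref{phi}, we find
$((m\circ\Phi)\ot\io)\deh_1(y)=m(\Phi(y))1$. So $m\circ\Phi$ is a right
invariant mean on $\Mh_1$.

2) \emph{Amenability passes from $(M,\de)$ to $(M_2,\de_2)$.}\\
With the same $m$, the state $m\circ\alpha$ is a right invariant mean on $M_2$,
by (\ref{alpha}) and the injectivity of $\alpha$.

3) \emph{Amenability passes from $(\Mh_1,\deh_1)$ and $(M_2,\de_2)$ to
$(M,\de)$.}\\
Take left invariant means $\hat m_1$ on $\Mh_1$ and $m_2$ on $M_2$. We first
average with $\hat m_1$. The unital positive map
$T=(\io\ot\hat m_1)\theta:M\to M$ satisfies
\[
\theta(T(z))=T(z)\ot1,\qquad T(z\cdot\omega)=T(z)\cdot\omega.
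\]
The first equality follows from $(\theta\ot\io)\theta=(\io\ot\deh_1)\theta$ and
(\ref{lim}). The second follows by slicing Lemma~\ref{comm} with $\omega$ on
the first leg and $\hat m_1$ on the last. By Lemma~\ref{fixed},
$T(z)\cdot\omega\in\alpha(M_2)$ for all $z\in M$ and $\omega\in M_*$.

Next we average with $n=m_2\circ\alpha^{-1}$. By (\ref{alpha}), this state
satisfies $n(a\cdot\mu)=\mu(1)n(a)$ for $a\in\alpha(M_2)$ and $\mu\in M_*$.
Define a unital positive map $Q:M\to M=(M_*)^*$ by
\[
\omega(Q(z))=n(T(z)\cdot\omega)\qquad(\omega\in M_*).
\]
For all $\omega,\mu\in M_*$ we have
\[
(\omega*\mu)(Q(z))=n\bigl((T(z)\cdot\omega)\cdot\mu\bigr)
=\mu(1)\,\omega(Q(z)),
\]
that is, $\de(Q(z))=Q(z)\ot1$. By (\ref{erg}), $Q(z)=m(z)1$ for a state $m$ on
$M$. Finally, for $\mu\in M_*$ and any normal state $\omega$,
\[
m(z\cdot\mu)=n\bigl(T(z)\cdot(\mu*\omega)\bigr)
=(\mu*\omega)(Q(z))=\mu(1)m(z).
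\]
So $m$ is a left invariant mean on $M$.
\end{proof}

\section{An example}

The case $M_1=\ell^\infty(\Gamma)$, with $\Gamma$ a discrete group, shows why
Lemma~\ref{phi} is insensitive to the cocycle. Let $e_{k,h}$ be the matrix
units on $\ell^2(\Gamma)$ and $\lambda$ the left regular representation. Then
$W_1=\sum_g e_{g,g}\ot\lambda_g$ and $\Wt=\sum_g e_{g,g}\ot v_g$, where the
$v_g\in M$ are unitaries with $\theta(v_g)=v_g\ot\lambda_g$. Because of $\cU$,
the map $g\mapsto v_g$ need not be multiplicative, so the assignment
$\lambda_g\mapsto v_g$ need not give an embedding of $\Mh_1$. However,
$\hat\pi_1(\lambda_g)=\sum_k e_{k,kg}$, and for the vector state of a unit
vector $\xi\in\ell^2(\Gamma)$ we obtain
\[
\Phi(\lambda_g)=\sum_{k\in\Gamma}\overline{\xi(k)}\,\xi(kg)\;v_k^*v_{kg}.
\]
Each term transforms under $\theta$ exactly as $v_g$ does, whatever the cocycle
may be. Equivariance and positivity, which are all that a mean requires,
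therefore survive the loss of multiplicativity.

\end{document}
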